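\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{properties}[theorem]{Properties}

\DeclareMathOperator{\cf}{cf}

\title[Realcompact linearly Lindel\"of spaces]
{Possible cofinalities and realcompact linearly Lindel\"of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply pcf theory to a question about realcompact linearly Lindel\"of
spaces. The non-Lindel\"of examples known so far need a continuum
larger than $\aleph_\omega$. Ours does not.

\begin{theorem}\label{abst}
If $\lambda$ is a singular cardinal of countable cofinality and
$\square(\lambda^+)$ holds, then the power $\omega^{\lambda^+}$ has a
closed subspace which is linearly Lindel\"of and not Lindel\"of.
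\end{theorem}

Thus such spaces can exist under the GCH, and ruling them out requires
large cardinals (Corollaries \ref{gch} and \ref{large}). In the
opposite direction, the GCH implies that \v{C}ech-complete discretely
Lindel\"of spaces are Lindel\"of (Theorem \ref{cech}).
\end{abstract}

\maketitle

All spaces are Tychonoff. A point is a \emph{complete accumulation
point} of a set $A$ if each of its neighborhoods contains $|A|$ points
of $A$. A space is \emph{linearly Lindel\"of} if every subset of
uncountable regular cardinality has a complete accumulation point.
Equivalently, every open cover which is linearly ordered by inclusion
has a countable subcover. A space is \emph{realcompact} if it is
homeomorphic to a closed subspace of a power of $\mathbb R$. Lindel\"of
spaces have both properties, and it is natural to ask whether the two
together give back the Lindel\"of property.

The first property alone does not. This was shown in ZFC by
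Mi\v{s}\v{c}enko \cite{Mi}, and there is even a locally compact example
\cite{Ku}. Arhangel'skii and Buzyakova \cite{AB1} obtained a
realcompact example from $2^{\aleph_0}=2^{\aleph_\omega}$. Kojman and
Lubitch \cite{KL} introduced good scales into the subject, and found,
consistently, a realcompact example of size less than
$2^{\aleph_\omega}$. Both realcompact examples need
$\aleph_\omega<2^{\aleph_0}$. See \cite{Pe2} for a survey of the area.

This leaves two questions. Is there a realcompact, linearly Lindel\"of,
non-Lindel\"of space in ZFC? Can there be one at all when the continuum
is small, for instance under the CH or the GCH? We answer the second
question affirmatively. We do not settle the first, but we show that a
negative answer to it needs large cardinals.

The method shares with \cite{Li} the use of a dominating family. There, a filter is decomposed at many
regular cardinals below a singular $\lambda$. Each point thereby
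determines a member of a product of regular cardinals, and is sent to
the index of a dominating function in a cofinal family. By pcf theory,
$\lambda^+$ indices are enough. In \cite{Li} this carries information
up from the smaller cardinals to $\lambda$ or $\lambda^+$. We use the
same indices to carry information down. The ``top corner'' of the
product, which is missing from a space like Mi\v{s}\v{c}enko's, is not
a $G_\delta$ point. We blow it up to a compact space covered by
$\lambda^+$ zero-sets, and we remove the $\beta$-th zero-set over
those points which lie above the $\beta$-th function.

Let $(\lambda_n)_{n\in\omega}$ be an increasing sequence of uncountable
regular cardinals with supremum $\lambda$. We write $f\le^* g$ if
$f(n)\le g(n)$ for all but finitely many $n$. A \emph{scale} is a
sequence $(f_\beta)_{\beta<\lambda^+}$ in $\prod_n\lambda_n$ which is
increasing and cofinal with respect to $\le^*$. A function
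$d:[\lambda^+]^2\to\omega$ is \emph{subadditive} if, whenever
$\alpha<\beta<\gamma$,
\[
d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\},\qquad
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}.
\]
It is \emph{unbounded} if it takes infinitely many values on $[A]^2$
for every $A\subseteq\lambda^+$ of cardinality $\lambda^+$.

Suppose that a scale and a subadditive unbounded $d$ are given.
Ordinals carry the order topology. Let $K$ be the set of all
$k:\lambda^+\to\omega+1$ such that, for $\alpha<\beta<\lambda^+$,
\begin{equation}\label{K}
k(\alpha)\le\max\{d(\alpha,\beta),k(\beta)\},\qquad
d(\alpha,\beta)\le\max\{k(\alpha),k(\beta)\}.
\end{equation}
It is closed in $(\omega+1)^{\lambda^+}$. Hence
\[
C=\Big(\prod_{n\in\omega}(\lambda_n+1)\Big)\times K,
\]
with the product topology, is compact and zero-dimensional, of weight
at most $\lambda^+$. For $\xi<\lambda_n$, $\beta<\lambda^+$ and
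$m\in\omega$ put
\begin{align*}
U(n,\xi)&=\{(z,k)\in C\mid z(n)\le\xi\},\\
V(\beta,m)&=\{(z,k)\in C\mid k(\beta)\le m\},\\
E(\beta)&=\{(z,k)\in C\mid k(\beta)=\omega\}.
\end{align*}
The sets $U(n,\xi)$ and $V(\beta,m)$ are clopen. By the first
inequality in \eqref{K}, the sets $E(\beta)$ increase with $\beta$.
Moreover they cover $C$. Otherwise some $k\in K$ would be finite
everywhere, hence constant on a set $A$ of cardinality $\lambda^+$, and
the second inequality in \eqref{K} would bound $d$ on $[A]^2$.

Our space is
\[
X=\{(z,k)\in C\mid \text{if }k(\beta)=\omega,\text{ then }
z(n)\le f_\beta(n)\text{ for infinitely many }n\}.
\]
When we speak of filters on $X$, the sets above stand for their traces
on $X$. Filters are always proper. Since the sets $E(\beta)$ cover $C$,
\begin{equation}\label{cover}
X\subseteq\bigcup\{U(n,\xi)\mid n>N,\ \xi<\lambda_n\}
\quad\text{for every }N\in\omega.
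\end{equation}

\begin{proposition}\label{cluster}
Let $F$ be a countably complete filter on $X$, and suppose that either

(a) $E(\gamma)\in F$ for some $\gamma<\lambda^+$, or

(b) $F$ is $\lambda^+$-complete.

Then $F$ has a cluster point in $X$.
\end{proposition}

\begin{proof}
It is enough to find an ultrafilter $D\supseteq F$ on $X$ and an
ordinal $\eta<\lambda^+$ such that
\begin{enumerate}
\item[(i)] $U(n,f_\eta(n))\in D$ for infinitely many $n$;
\item[(ii)] for every $\gamma<\eta$ there are
$\gamma'\in[\gamma,\eta)$ and $m\in\omega$ with $V(\gamma',m)\in D$.
\end{enumerate}
Indeed, let $(z,k)$ be the limit of $D$ in $C$. If $k(\beta)=\omega$,
then $\beta\ge\eta$ by (ii), so $f_\eta\le^*f_\beta$. By (i),
$z(n)\le f_\beta(n)$ for infinitely many $n$. Thus $(z,k)\in X$, and it
is a cluster point of $F$.

Call a set \emph{positive} if it meets every member of $F$. A positive
set generates, together with $F$, a countably complete filter. If a
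member of $F$ is covered by countably many sets, then every positive
set has a positive intersection with one of them. In case (b) the same
holds for covers by $\lambda$ sets.

Assume (a). Let $\eta$ be the least ordinal such that $E(\eta)$ is
positive, and add $E(\eta)$ to $F$. For $\gamma<\eta$ the complement of
$E(\gamma)$ is in $F$, so the sets $V(\gamma,m)$, $m\in\omega$, cover a
member of $F$. Also, by the definition of $X$, for every $N$ the sets
$U(n,f_\eta(n))$, $n>N$, cover the member $E(\eta)$ of $F$.

If $\cf\eta>\omega$, we enlarge $F$ once more. Choose $m_0\in\omega$
and a cofinal $A\subseteq\eta$ such that $d(\alpha,\eta)\le m_0$ for
$\alpha\in A$. By subadditivity, $d\le m_0$ on $[A]^2$. So \eqref{K}
shows that, for each $m\ge m_0$, the sets $V(\alpha,m)$ decrease as
$\alpha\in A$ increases. We claim that for some $m\ge m_0$ all these
sets are positive. If not, choose for each $m\ge m_0$ some
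$\alpha_m\in A$ such that $V(\alpha_m,m)$ is not positive, and take
$\alpha\in A$ above all the $\alpha_m$. Then no $V(\alpha,m)$ is
positive, although these sets cover a member of $F$. This proves the
claim. Fix such an $m$ and add all the sets $V(\alpha,m)$,
$\alpha\in A$, to $F$. The new filter is countably complete, because
countable subsets of $A$ are bounded in $A$. Every ultrafilter
extending it satisfies (ii).

Now define positive sets $X=Q_0\supseteq Q_1\supseteq\cdots$. To get
$Q_{i+1}$, intersect $Q_i$ with a suitable $U(n,f_\eta(n))$, where
$n>i$. If $\eta$ is a successor or has cofinality $\omega$, intersect
the result also with a suitable $V(\gamma_i,m)$, where
$(\gamma_i)_{i\in\omega}$ is a fixed sequence cofinal in $\eta$,
possibly constant. Any ultrafilter containing $F$ and all the $Q_i$
satisfies (i) and (ii).

Assume (b). If some $E(\gamma)$ is positive, add it to $F$ and apply
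(a). So we may suppose that, for every $\gamma<\lambda^+$, the sets
$V(\gamma,m)$, $m\in\omega$, cover a member of $F$.

Let $Q$ be positive. By \eqref{cover} and $\lambda^+$-completeness,
there are infinitely many $n$ for which $Q\cap U(n,\xi_n)$ is positive
for some $\xi_n<\lambda_n$. The scale is cofinal, so there is
$\gamma(Q)<\lambda^+$ with $\xi_n\le f_{\gamma(Q)}(n)$ for all but
finitely many of these $n$. Consequently,
\begin{equation}\label{index}
\text{if }\eta\ge\gamma(Q),\text{ then }Q\cap U(n,f_\eta(n))
\text{ is positive for infinitely many }n.
\end{equation}

For $\eta<\lambda^+$, let $\mathcal A_\eta$ consist of $X$ and of the
finite intersections of sets $U(n,\xi)$ and of sets $V(\gamma,m)$ with
$\gamma<\eta$. Then $|\mathcal A_\eta|\le\lambda$. Hence we can choose
$\eta_0<\eta_1<\cdots<\lambda^+$ such that $\gamma(Q)<\eta_{i+1}$ for
every positive $Q\in\mathcal A_{\eta_i}$. Let $\eta=\sup_i\eta_i$.
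Since $\mathcal A_\eta=\bigcup_i\mathcal A_{\eta_i}$, we have
$\gamma(Q)<\eta$ for every positive $Q\in\mathcal A_\eta$. Starting
with $Q_0=X$ and using \eqref{index}, choose $n_i>i$ and
$m_i\in\omega$ so that
\[
Q_{i+1}=Q_i\cap U(n_i,f_\eta(n_i))\cap V(\eta_i,m_i)
\]
is positive. This set is again in $\mathcal A_\eta$, so the recursion
can continue. As before, an ultrafilter containing $F$ and all the
$Q_i$ satisfies (i) and (ii).
\end{proof}

In contrast with \cite{KL}, the scale is not required to be good. We
collect here the known facts which are used in the rest of the paper.

\begin{properties}\label{fact}
(a) \cite[II, Theorem 1.5]{Sh} If $\lambda$ is singular of countable
cofinality, then some increasing sequence of uncountable regular
cardinals with supremum $\lambda$ carries a scale.

(b) \cite{LL,LR} If $\lambda$ is uncountable and $\square(\lambda^+)$
holds, then there is a subadditive unbounded
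$d:[\lambda^+]^2\to\omega$. See also \cite{To}.

(c) $\square_\lambda$ implies $\square(\lambda^+)$, and
$\square_\lambda$ holds in $L$ for every uncountable $\lambda$
\cite{Je}. If $\square_\lambda$ fails for some singular strong limit
$\lambda$, then the axiom of determinacy holds in $L(\mathbb R)$
\cite{St}.

(d) If an open cover of a linearly Lindel\"of space has no subcover of
smaller cardinality, then its cardinality is countable or has countable
cofinality. In particular, open covers of size $<\aleph_\omega$ have
countable subcovers. Closed subspaces inherit linear Lindel\"ofness.

(e) \cite{En} The closure of an infinite set $S$ has weight at most
$2^{|S|}$ and cardinality at most $2^{2^{|S|}}$. The Lindel\"of number
of a perfect preimage of a space $Y$ is at most that of $Y$.

(f) (Erd\H{o}s--Rado) $(2^\nu)^+\to(\nu^+)^2_\nu$ for every infinite
$\nu$.
\end{properties}

\begin{theorem}\label{main}
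Suppose that $\lambda$ is singular of countable cofinality, and that
there is a subadditive unbounded $d:[\lambda^+]^2\to\omega$. Then
$\omega^{\lambda^+}$ has a closed subspace which is linearly Lindel\"of
and not Lindel\"of.
\end{theorem}

\begin{proof}
Take a scale by Property \ref{fact}(a), and form the space $X$.

We first check that $X$ is linearly Lindel\"of. Let $A\subseteq X$ have
uncountable regular cardinality $\kappa$. Let $F$ consist of the
subsets of $X$ which contain all but fewer than $\kappa$ points of $A$.
This filter is $\kappa$-complete, and its cluster points are the
complete accumulation points of $A$. If $\kappa<\lambda^+$, then $A$ is
contained in some $E(\gamma)$, and Proposition \ref{cluster}(a)
applies. Otherwise Proposition \ref{cluster}(b) applies.

Next, $X$ is not Lindel\"of. The sets $U(n,\xi)$ cover $X$ by
\eqref{cover}. Given countably many of them, choose
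$g\in\prod_n\lambda_n$ such that $g(n)>\xi$ whenever $U(n,\xi)$ is
among them. Choose $\gamma$ with $g\le^*f_\gamma$. Let
$k(\alpha)=d(\alpha,\gamma)$ for $\alpha<\gamma$, and
$k(\alpha)=\omega$ for $\alpha\ge\gamma$. Subadditivity gives $k\in K$.
If $k(\beta)=\omega$, then $\beta\ge\gamma$, so $g\le^*f_\beta$. Hence
$(g,k)$ is a point of $X$, and it lies in none of the given sets.

Finally we embed $X$. For $j=(\beta,N)$ in $J=\lambda^+\times\omega$,
let
\[
O_j=\bigcup_{m\in\omega}V(\beta,m)\ \cup\
\bigcup_{n\ge N}U(n,f_\beta(n)).
\]
The definition of $X$ says exactly that $X=\bigcap_{j\in J}O_j$. Each
$O_j$ is a countable union of clopen subsets of $C$, so we can write it
as the union of pairwise disjoint clopen sets $P_{j,i}$, $i\in\omega$.
The set
\[
\{(p,u)\in C\times\omega^J\mid p\in P_{j,u(j)}\text{ for all }j\in J\}
\]
is closed in $C\times\omega^J$. It is the graph of a continuous
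function from $X$ to $\omega^J$, and so it is homeomorphic to $X$.
Since $C$ is homeomorphic to a closed subspace of $2^{\lambda^+}$, the
space $X$ is homeomorphic to a closed subspace of $\omega^{\lambda^+}$.
\end{proof}

Theorem \ref{abst} follows from Theorem \ref{main} and Property
\ref{fact}(b).

\begin{corollary}\label{gch}
If $V=L$, then $\omega^{\omega_{\omega+1}}$ has a closed, linearly
Lindel\"of, non-Lindel\"of subspace. Thus the GCH does not imply that
realcompact linearly Lindel\"of spaces are Lindel\"of.
\end{corollary}

\begin{proof}
Apply Theorem \ref{abst} with $\lambda=\aleph_\omega$, using Property
\ref{fact}(c).
\end{proof}

\begin{corollary}\label{large}
If every realcompact linearly Lindel\"of space is Lindel\"of, then
$\square(\lambda^+)$ fails for every singular $\lambda$ of countable
cofinality, and the axiom of determinacy holds in $L(\mathbb R)$.
\end{corollary}

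\begin{proof}
The first assertion is Theorem \ref{abst}. For the second, apply
Property \ref{fact}(c) to $\lambda=\beth_\omega$.
\end{proof}

The existence of $d$ is not provable in ZFC (see \cite{LR}), so a ZFC
example would need a further idea. The exponent in Corollary \ref{gch}
is the least possible one, as the next result shows.

\begin{proposition}\label{optimal}
If $\aleph_\omega$ is a strong limit cardinal, then every closed
linearly Lindel\"of subspace of $\mathbb R^{\omega_\omega}$ is
Lindel\"of.
\end{proposition}

\begin{proof}
Suppose that $Y$ is such a subspace and that $\mathcal U$ is an open
cover of $Y$ with no countable subcover. Call a closed subset of $Y$
\emph{large} if countably many members of $\mathcal U$ do not cover it.
By Property \ref{fact}(d), if a large set is the union of fewer than
$\aleph_\omega$ closed sets, then one of them is large.

The projection to $\mathbb R^{\omega_n}$ has at most
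$2^{\aleph_n}<\aleph_\omega$ fibres. So there are large sets
$Y\supseteq Y_0\supseteq Y_1\supseteq\cdots$ such that this projection
is constant on $Y_n$. The constant values fit together to form a point
$y\in\mathbb R^{\omega_\omega}$, and every neighborhood of $y$ contains
some $Y_n$. Since $Y$ is closed, $y\in Y$. But then a single member of
$\mathcal U$ contains some $Y_n$, a contradiction.
\end{proof}

We end with a related case in which the GCH does give the Lindel\"of
property. No pcf theory is needed here. A space is \emph{discretely
Lindel\"of} if the closure of every discrete subspace is Lindel\"of.
Arhangel'skii asked whether such spaces are Lindel\"of (see
\cite{Pe1,JTW}). They are linearly Lindel\"of, and those of countable
tightness are Lindel\"of \cite{AB2}. We treat \v{C}ech-complete spaces,
in particular locally compact ones. By \cite{Ku}, linear Lindel\"ofness
would not be enough there. The following lemma is a variant of the
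Hajnal--Juh\'asz method of finding discrete subspaces by means of
partition relations \cite{Ju}.

\begin{lemma}\label{select}
Let $\mu$ be infinite and $\kappa=(2^{2^\mu})^+$. Let $O_i$, $i<\mu$,
be subsets of a space, none of which is contained in the closure of a
set of cardinality $\le\kappa$. Then there are points $y_i\in O_i$
which form a discrete subspace.
\end{lemma}

\begin{proof}
Order $\kappa\times\mu$ lexicographically. By recursion, choose
$x_{\zeta,i}\in O_i$ outside the closure of the set of earlier points.
Choose also an open neighborhood $W_{\zeta,i}$ of $x_{\zeta,i}$ whose
closure contains no earlier point. Give the pair $\zeta<\zeta'$ the
colour
\[
\{(i,i')\in\mu\times\mu\mid x_{\zeta',i'}\in W_{\zeta,i}\}.
\]
By Property \ref{fact}(f) with $\nu=2^\mu$, there is an increasing
homogeneous sequence $(\zeta_i)_{i<\mu}$. Put
\[
y_i=x_{\zeta_{2i},i},\qquad
W_i=W_{\zeta_{2i},i}\setminus\overline{W_{\zeta_{2i+1},i}}.
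\]
Then $W_i$ is a neighborhood of $y_i$. If $i'<i$, then
$y_{i'}\notin W_{\zeta_{2i},i}$. If $i'>i$, then by homogeneity
$y_{i'}$ belongs either to both of $W_{\zeta_{2i},i}$ and
$W_{\zeta_{2i+1},i}$, or to neither. In each case $y_{i'}\notin W_i$.
\end{proof}

\begin{proposition}\label{weight}
Let $\lambda$ be a singular strong limit cardinal of countable
cofinality. Suppose that $Y$ is discretely Lindel\"of, that $Y$ has
weight at most $\lambda$, and that all closed subspaces of $Y$ of
weight less than $\lambda$ are Lindel\"of. Then $Y$ is Lindel\"of.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be an open cover of $Y$. Call a set \emph{negligible}
if countably many members of $\mathcal U$ cover it. By Property
\ref{fact}(e), a set of cardinality $<\lambda$ has a Lindel\"of closure
of cardinality $<\lambda$. Since $\cf\lambda=\omega$, sets of
cardinality $\le\lambda$ are negligible.

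The union of all open sets of cardinality $\le\lambda$ has cardinality
$\le\lambda$, because of the bound on the weight. It is therefore
enough to show that its complement $Z$ is negligible, and from now on
we work in the closed subspace $Z$. Every nonempty open subset of $Z$
has more than $\lambda$ points. Hence it is not contained in the
closure of a set of cardinality $<\lambda$.

The space $Z$ has a dense set of cardinality $\le\lambda$, and this set
is contained in a countable union of Lindel\"of subspaces. By
regularity there are open sets $G_n$, $n\in\omega$, with dense union,
such that each $\overline{G_n}$ lies in a member of $\mathcal U$. Put
\[
H_n=G_n\setminus\bigcup_{i<n}\overline{G_i},\qquad
R=Z\setminus\bigcup_{n\in\omega}\overline{G_n}.
\]
The sets $H_n$ are open and pairwise disjoint. If $O$ is open and $n$
is least with $O\cap G_n\neq\emptyset$, then $O$ meets $H_n$. It
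follows that every neighborhood of a point of $R$ meets infinitely many
$H_n$.

Let $\{B_\xi\mid\xi<\lambda\}$ be a base for $Z$, and let
$(\mu_n)_{n\in\omega}$ be an increasing sequence of infinite cardinals
with supremum $\lambda$. By Lemma \ref{select}, there is a discrete
$D_n\subseteq H_n$ which meets every nonempty set $B_\xi\cap H_n$ with
$\xi<\mu_n$. The set $D=\bigcup_nD_n$ is discrete, because the $H_n$
are open and disjoint. If $B_\xi$ meets $R$, then it meets some $H_n$
with $\xi<\mu_n$, and so it meets $D$. Thus $R\subseteq\overline D$.
Since $\overline D$ is Lindel\"of, $R$ is negligible, and so is $Z$.
\end{proof}

\begin{theorem}\label{cech}
(a) If $\aleph_\omega$ is a strong limit cardinal, then every
discretely Lindel\"of space of weight at most $\aleph_\omega$ is
Lindel\"of.

(b) Suppose that all singular cardinals of countable cofinality are
strong limits, as is the case under the GCH. Then every
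\v{C}ech-complete discretely Lindel\"of space is Lindel\"of.
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{weight} and Property
\ref{fact}(d).

Suppose that $T$ is a counterexample to (b). Both hypotheses on $T$
pass to closed subspaces. So we may assume that its Lindel\"of number
$\lambda$ is the least among those of its closed non-Lindel\"of
subspaces.

Write $\beta T\setminus T=\bigcup_{n\in\omega}K_n$, with $K_n$ compact.
For each $n$, choose a family of cozero subsets of $\beta T$ which miss
$K_n$ and cover $T$, of least possible cardinality $\nu_n$. By Property
\ref{fact}(d), $\nu_n$ is countable or has countable cofinality. Hence
$\nu=\omega+\sup_n\nu_n$ (cardinal sum) has countable cofinality, and
clearly $\nu\le\lambda$.

Functions defining the chosen cozero sets give a continuous map
$\varphi:\beta T\to[0,1]^\nu$ such that $\varphi[T]$ and
$\varphi[\beta T\setminus T]$ are disjoint. So $\varphi$ maps $T$
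perfectly onto a space $Y$ of weight at most $\nu$. By Property
\ref{fact}(e), $\lambda\le\nu$. Therefore $\lambda=\nu$ is a singular
strong limit cardinal of countable cofinality.

If a closed subspace of $Y$ has weight $<\lambda$, then its preimage in
$T$ has Lindel\"of number $<\lambda$. By minimality the preimage is
Lindel\"of, and hence so is the subspace. If $D\subseteq Y$ is
discrete, choose one preimage in $T$ of each point of $D$. The chosen
points form a discrete set, whose closure is Lindel\"of and is mapped
onto $\overline D$. Thus $Y$ is discretely Lindel\"of. By Proposition
\ref{weight}, $Y$ is Lindel\"of. Then $T$ is Lindel\"of too, a
contradiction.
\end{proof}

We do not know whether the assumptions on cardinal arithmetic in
Theorem \ref{cech} can be dropped.

\end{document}
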